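\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\Ker{\operatorname{Ker}}
\def\Gr{\operatorname{Gr}}
\def\dist{\operatorname{dist}}
\def\KNU{J^{\mathrm{KNU}}}
\def\GGK{J^{\mathrm{GGK}}}
\def\BPS{J^{\mathrm{BPS}}}
\def\BPSi{J^{\mathrm{BPS},0}}
\def\Sch{J^{\mathrm{Sch}}}
\def\str{\mathrm{str}}
\def\Vo{V^{\circ}}
\def\Vt{\widetilde{V}}
\def\one{\mathbf{1}}

\title[N\'eron models in any dimension]{Comparison of N\'eron models\\ over bases of any dimension}
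\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D07.}
\keywords{N\'eron model; log mixed Hodge structure; admissible normal function; intermediate Jacobian}

\begin{document}
\begin{abstract}
Hayama proved that, over a disk, the N\'eron model of Green, Griffiths and Kerr is homeomorphic to the log N\'eron model. We extend this to unipotent normal crossing degenerations of any dimension and any negative weight. With the strong topology, the N\'eron model of Brosnan, Pearlstein and Saito is a log manifold, and the log N\'eron models of Kato, Nakayama and Usui are isomorphic to open subspaces which cover it. We determine exactly when it is Hausdorff, and when its original topology is the strong one. In weight $-1$, the connected log N\'eron model is locally the direct limit of Schnell's models over the Kummer covers of the base.
\end{abstract}
\maketitle

\section{Introduction}
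Let $S$ be a complex manifold, $E$ a normal crossing divisor, and $\iota:S^*=S\setminus E\hookrightarrow S$ the inclusion. Let $J\to S^*$ be the family of intermediate Jacobians of a polarized variation of Hodge structure $\cH$ of weight $w<0$ with unipotent local monodromy. An admissible normal function (ANF) is a section $\nu$ of $J$ which comes from an admissible extension of $\ZZ$ by $\cH$. The class $\gamma_s(\nu)\in(R^1\iota_*\cH_{\ZZ})_s$ of the underlying extension of local systems is its {\it singularity} at $s$.

Three extensions of $J$ over $S$ have been proposed.
\begin{itemize}
\item Brosnan, Pearlstein and Saito \cite{BPS} defined a topological group $\BPS\to S$ to which every ANF extends. Each point $x$ of it has a singularity $\gamma(x)$. For a disk and $w=-1$, this is the model $\GGK$ of Green, Griffiths and Kerr \cite{GGK}.
\item Kato, Nakayama and Usui \cite{KNU1,KNU2,KNU3,KNU4} defined Hausdorff moduli spaces of log mixed Hodge structures: the connected N\'eron model $\KNU_0$, the N\'eron model $\KNU_1$, and a model $\KNU_\nu$ for each ANF $\nu$ (see also \cite{N}).
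\item For $w=-1$, Schnell \cite{Sch} used Hodge modules to define an analytic space $\Sch\to S$, which serves as an identity component.
\end{itemize}
We call the topology of \cite{BPS} {\it ordinary}. We write $\BPS_{\str}$ for the same set with the finer {\it strong topology} in the sense of \cite{KU}.

For a disk and $w=-1$, Hayama \cite{H} proved that $\GGK$ with the strong topology is homeomorphic to $\KNU_1$. In higher dimension, \cite[\S 6]{KNU3} records that the relation of the log models to the other two is unknown, and Schnell raises the same question for his model. Our first result answers it for $\BPS$. It involves the following condition of Clemens \cite{Cl}.
\begin{itemize}
\item[(C)] At each smooth point of $E$, the monodromy logarithm $N$ is zero, or else $w=-1$, $N^2=0$ and the image of $N$ has Hodge type $(-1,-1)$.
\end{itemize}

\begin{thm}[Theorems \ref{main} and \ref{topologies}]\label{A}
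The space $\BPS_{\str}$ is a log manifold and a commutative group over $S$. There are canonical isomorphisms of log manifolds
\begin{gather*}
\KNU_0\cong\{x\mid\gamma(x)=0\},\qquad \KNU_1\cong\{x\mid\gamma(x)\text{ is torsion}\},\\
\KNU_\nu\cong\{x\mid\gamma(x)-\gamma(\nu)\text{ is torsion}\}
\end{gather*}
onto open subspaces of $\BPS_{\str}$. These subspaces cover $\BPS_{\str}$ as $\nu$ runs over the locally defined ANFs. The isomorphisms are homeomorphisms for the ordinary topology if and only if {\rm (C)} holds.
\end{thm}

For a disk and $w=-1$ all singularities are torsion, so this contains Hayama's theorem. In general one log model cannot suffice, because $\BPS$ need not be Hausdorff (\cite{Sch}, \cite[5.7]{Sa3}). Saito \cite{Sa2} proved that it is Hausdorff if $E$ is smooth and $w=-1$. The normal crossing case is left open in \cite[2.12]{Sa2} and \cite[\S 1]{Sch}, even for the identity component. We determine all the pairs of points which cannot be separated. An {\it arc} at $s$ is a holomorphic germ $\alpha:(\Delta,0)\to(S,s)$ with $\alpha(\Delta^*)\subset S^*$.

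\begin{thm}[Theorem \ref{sep} and Corollary \ref{haus}]\label{B}
In either topology, two points $x,y\in\BPS_s$ fail to have disjoint neighborhoods if and only if $\alpha^*x=\alpha^*y$ in the N\'eron model of $\alpha^*\cH$ for some arc $\alpha$ at $s$. In particular, the three subspaces in Theorem \ref{A} are Hausdorff in the ordinary topology.
\end{thm}

One might expect $\BPS$ to be Hausdorff in weight $-1$ only if all singularities are torsion. This is true for abelian varieties, but false in general (Example \ref{ex}).

Schnell constructed a continuous surjection from $\Sch$ to the identity component of $\BPS$. Over curves it is described in \cite{SS}. Our last result recovers the log model, with its topology, from Schnell's construction. Write $E=\{s_1\cdots s_n=0\}$ locally. Let $S_m\to S$ be the cover obtained by adjoining $m$-th roots of $s_1,\dots,s_n$; its Galois group is $\mu_m^n$.

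\begin{thm}[Theorem \ref{limit}]\label{Cthm}
Let $w=-1$. There is a canonical surjective morphism $\Sch\to\KNU_0$, and it is an isomorphism if and only if {\rm (C)} holds. Locally on $S$ there is a homeomorphism
$$\varinjlim_m\ \Sch(S_m)/\mu_m^n\ \cong\ \KNU_0 .$$
\end{thm}

Theorems \ref{A} and \ref{B} rest on Proposition \ref{key}, a finiteness statement for integral vectors which approach the Hodge filtration in the Deligne extension. Statements of this kind are proved in \cite{CDK}, \cite{BP} and \cite{Sch}, and we borrow from \cite{CDK} the method of rescaling along a sequence. In those papers the error is exponentially small, or zero, or controlled against derivatives of Hodge sections. The ordinary topology gives no such control. We compensate with a rigidity property of $SL(2)$-orbits (Lemma \ref{rigid}) and a descent on orders of growth. We do not treat non-unipotent monodromy or boundaries without normal crossings.

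\section{Preliminary}
\subsection{Families of intermediate Jacobians}\label{local}
We assume that $\cH_{\ZZ}$ is torsion free, and we denote the polarization by $Q$. Let $(\cH_e,\cF_e)$ be the Deligne extension, and let $V\to S$ be the vector bundle whose sheaf of sections is $\cH_e/\cF_e^0$. We abbreviate mixed Hodge structure to MHS.

In local arguments, $S$ is a small polydisk around $0$ and $E=\{s_1\cdots s_n=0\}$. Let $H_{\ZZ}$ be the lattice of multivalued flat sections and $N_1,\dots,N_n$ the monodromy logarithms. Put $s_j=\exp(2\pi i z_j)$ for $j\le n$, and $N(z)=\sum z_jN_j$. We use the trivialization $\cH_e=H_{\CC}\otimes\cO_S$ in which the flat section $h$ is $\exp(-N(z))h$. Then $\cF_e$ is a holomorphic family of filtrations $F(s)$ of $H_{\CC}$. We put $F=F(0)$.

Let $I(s)=\{j\le n\mid s_j=0\}$. The $N_j$ with $j\in I(s)$ are $(-1,-1)$-morphisms of the limit MHS at $s$. Their common kernel $H_s$ is a MHS of weights $\le w$, with lattice $(\iota_*\cH_{\ZZ})_s$. Strictness of the morphism $(N_j)_{j\in I(s)}$ gives
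\begin{align}\label{strict}
v\in H_s+F^0(s)\iff N_jv\in F^{-1}(s)\text{ for all }j\in I(s).
\end{align}
We shall often use that, in a MHS of negative weights, $F^0$ contains no nonzero real vector. Set
$$\Lambda=\bigsqcup_s(\iota_*\cH_{\ZZ})_s\ \subset\ \Vo=\bigsqcup_s H_s/F^0H_s\ \subset\ V.$$

\subsection{The strong topology}
A subset of $\Vo$ is {\it strongly closed} if its inverse image is closed under every holomorphic map $A\to V$ from an analytic space with image in $\Vo$ \cite[\S 3.1]{KU}. The resulting space is denoted by $\Vo_{\str}$. Translation by a holomorphic section of $V$ with values in $\Vo$ preserves both the strong and the ordinary topology.

Locally, choose a complement $C$ of $F^0$ in $H_{\CC}$, so that $V=S\times C$. Put
\begin{align}\label{Km}
\begin{split}
\delta_j(s,v)&=\dist(N_jv,F^{-1}(s)),\\
K_m&=\{(s,v)\mid\delta_j(s,v)\le m|s_j|^{1/m}\text{ for all }j\le n\}.
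\end{split}
\end{align}
The $K_m$ are closed in $V$ and increase with $m$. By (\ref{strict}) their union is $\Vo$. The next lemma is a variant of the description of strong neighborhoods in \cite[\S 3.1]{KU}.

\begin{lem}\label{strong}
A subset of $\Vo$ which meets every $K_m$ in a closed set is strongly closed.
\end{lem}
\begin{proof}
Let $A\to V$ be holomorphic with image in $\Vo$. On $A$, the holomorphic section $N_jv \bmod F^{-1}(s)$ vanishes wherever $s_j$ does. By the Nullstellensatz, a power of $\delta_j$ is locally $O(|s_j|)$. So the map locally takes its values in a single $K_m$.
\end{proof}

\subsection{Admissible normal functions and the model $\BPS$}
Let $\nu$ be an ANF, with extension $0\to\cH\to\cH'\to\ZZ\to0$. Locally we have the lattice $H'_{\ZZ}$ and the monodromy logarithms $N'_j$. A {\it lift} is a vector of $H'_{\CC}$ which maps to $1$. By admissibility, there is a lift $f(s)$, holomorphic on $S$, such that the Hodge filtration of $\cH'_e$ is $F^p(s)+\CC f(s)$ for $p\le0$. It satisfies $N'_jf(s)\in F^{-1}(s)$ for $j\in I(s)$. For any integral lift $h$, Carlson's formula \cite{Ca} reads
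\begin{align}\label{value}
\nu(s)=[f(s)-\exp(-N'(z))h]\qquad(s\in S^*).
\end{align}
If $\gamma_0(\nu)=0$, we can take $h$ invariant. Then $f-h$ is a holomorphic section of $V$ with values in $\Vo$, and it defines $\nu(s)\in\Vo/\Lambda$ for all $s$.

\begin{dfn}[\cite{BPS}, \S 2]
The {\it identity component} is $\BPSi=\Vo/\Lambda$, with the topology induced from the Zucker space $V/\Lambda$. For each ANF $\nu$ over an open set $U\subset S$, take a copy $\nu+\BPSi|_U$. The space $\BPS$ is obtained by gluing these copies: over $s$, we identify $\nu+x$ with $\nu'+x'$ if $\gamma_s(\nu)=\gamma_s(\nu')$ and $x'=x+(\nu-\nu')(s)$. We put $\gamma(\nu+x)=\gamma_s(\nu)$.
\end{dfn}

Since $\Lambda$ is a union of local sections, the map $V\to V/\Lambda$ is open. Hence $\BPSi$ has the quotient topology of $\Vo$. Starting from $\Vo_{\str}$ instead, as in \cite{H}, we obtain $\BPSi_{\str}$ and $\BPS_{\str}$. In both topologies the copies are open, and $J$ is dense in the ordinary one.

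To a point $x=\nu+[v]$ over $0$, with $v\in H_0$, we attach the lift $f=f(0)+v$. It satisfies
\begin{align}\label{trans}
N'_jf\in F^{-1}\qquad(1\le j\le n).
\end{align}
We have $x=0$ if and only if $f+F^0$ contains an integral lift killed by all the $N'_j$.

Deligne extensions commute with pull-back. So an arc $\alpha$ at $0$ defines a homomorphism $\alpha^*:\nu+[v]\mapsto\alpha^*\nu+[v]$ from $\BPS_0$ to the central fiber of the model of $\alpha^*\cH$. Let $\exp(2\pi ic_j)t^{a_j}$ be the leading term of $s_j\circ\alpha$, where $a\in\ZZ_{>0}^n$ and $c\in\CC^n$. By (\ref{value}), $\alpha^*x=0$ if and only if there is an integral lift $h$ with
\begin{align}\label{arc}
N'(a)h=0,\qquad \exp(-N'(c))h\in f+F^0 .
\end{align}

\subsection{Log N\'eron models}
Let $\cB$ be the category of local ringed spaces which are locally subsets of analytic spaces, with the strong topology and the restricted structure sheaf. A {\it log manifold} is locally such a subset of a log smooth fs analytic space, defined by the vanishing of finitely many log $1$-forms on the log points \cite[\S 1.1]{KNU3}. It need not be Hausdorff.

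Give $S$ the log structure of $E$. Then $\cH$ extends to a polarized log Hodge structure on $S$, and an ANF extends to a log mixed Hodge structure. Give each $T\in\cB/S$ the log structure pulled back from $S$. Let $\cE(T)$ be the set of classes of extensions of $\ZZ$ by $\cH_T$ as log mixed Hodge structures. By \cite[Proposition 1.3.4]{KNU3}, an extension of pre-log mixed Hodge structures belongs to $\cE(T)$ if and only if it satisfies Griffiths transversality at each log point and its local monodromy is admissible.

Let $\tau:T^{\log}\to T$ be the projection. By proper base change, $R^q\tau_*\cH_{\ZZ}$ is the pull-back of $R^q\iota_*\cH_{\ZZ}$. The local system of an extension defines a section $\gamma$ of $R^1\tau_*\cH_{\ZZ}$.

\begin{thm}[\cite{KNU2}, {\cite[\S 6.1]{KNU3}}, \cite{KNU4}]\label{knu}
Let $\nu$ be an ANF over $S$. The subfunctors $\cE_0$, $\cE_1$ and $\cE_\nu$ of $\cE$ defined by $\gamma=0$, by $\gamma\otimes\QQ=0$ and by $\gamma\otimes\QQ=\gamma(\nu)\otimes\QQ$ are represented on $\cB/S$ by Hausdorff relative log manifolds $\KNU_0$, $\KNU_1$ and $\KNU_\nu$. Their log structures are pulled back from $S$.
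\end{thm}

\subsection{Schnell's model}\label{schdef}
Let $w=-1$. Then $Q$ identifies $V$ with the dual of $\cF_e^0$. By \cite[\S 3]{Sa1}, the Hodge module which extends $\cH$ has
\begin{align}\label{F0M}
F_0\cM=\sum_{k\ge0}F_k\mathcal{D}_S\cdot\cF_e^k\ \subset\ \iota_*\cH ,
\end{align}
where $F_k\mathcal{D}_S$ is the sheaf of differential operators of order $\le k$. Let $\Vt$ be the analytic spectrum of the symmetric algebra of $F_0\cM$. A point of $\Vt$ over $s$ is a linear form on the fiber of $F_0\cM$ at $s$. An invariant flat section $h$ defines the section $Q(h,\cdot)$ of $\Vt$. Schnell's model \cite{Sch} is the analytic space $\Sch=\Vt/\Lambda$.

\section{Integral lifts near the boundary}
We keep the local notation and fix the data $(H'_{\ZZ},N'_j)$ of an ANF. This section is devoted to the following statement.

\begin{prop}\label{key}
Let $f$ be a lift satisfying {\rm(\ref{trans})}. Let $s(k)\in S^*$ tend to $0$, and choose $z(k)$ with bounded real parts. Let $h_k$ be integral lifts such that
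\begin{align}\label{hyp}
\dist\bigl(\exp(-N'(z(k)))h_k-f,\ F^0(s(k))\bigr)\to0 .
\end{align}
Then a subsequence of $(h_k)$ is constant, and its value $h$ satisfies {\rm(\ref{arc})} for some $a\in\ZZ_{>0}^n$ and $c\in\CC^n$.
\end{prop}

We pass to subsequences freely, and we often omit the index $k$.

\subsection{Sequences in general position}
Finitely many real sequences $y_j\to\infty$ are {\it in general position} if there are a partition $I_1,\dots,I_m$ of the indices and sequences $\tau_1,\dots,\tau_m$ such that:
\begin{itemize}
\item $\tau_b/\tau_{b+1}\to\infty$ for $1\le b\le m$, where $\tau_{m+1}=1$;
\item $y_j/\tau_b\to\lambda_j\in\RR_{>0}$ for $j\in I_b$;
\item for each $b$, the numbers $\lambda_j$ $(j\in I_b)$ are linearly independent over $\QQ$.
\end{itemize}
The next lemma is a rational form of the Perron transformations of valuation theory.

\begin{lem}\label{perron}
Let $y(k)\in\RR^n$ have all coordinates tending to $\infty$. Along a subsequence, $y=\sum_\mu\eta_\mu\theta_\mu+O(1)$, with constant vectors $\theta_\mu\in\ZZ_{\ge0}^n$ and sequences $\eta_\mu$ in general position.
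\end{lem}
\begin{proof}
By a diagonal argument, we may assume that every rational combination of the $y_j$, and every quotient of two unbounded ones, converges in $[-\infty,\infty]$. The rational combinations modulo the bounded ones form a totally ordered $\QQ$-vector space. Let $L$ be a subspace, and let $\xi_j\ge0$ be finitely many elements of $L$. We show by induction on $\dim L$ that $L$ has a basis in general position in which all $\xi_j$ have nonnegative coordinates. The lemma then follows by clearing denominators.

Suppose $L\neq0$. Take $\omega>0$ of maximal growth in $L$, and put $\ell(\xi)=\lim\xi/\omega$ and $L'=\Ker\ell$. Choose a rational basis $(\ell_\mu)$ of the dual of $L/L'$ such that each $\ell_\mu$ is close to $\ell$ and $\ell$ is a positive combination of them. Then $\ell_\mu(\xi_j)>0$ whenever $\xi_j\notin L'$. Lift the dual basis to elements $\eta_\mu\in L$. The numbers $\ell(\eta_\mu)$ are positive and linearly independent over $\QQ$.

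Write $\xi_j=\sum_\mu\ell_\mu(\xi_j)\eta_\mu+\xi'_j$ with $\xi'_j\in L'$. After subtracting a sufficiently large element of $L'$ from one $\eta_\mu$, we have $\xi'_j\ge0$ for all $j$. Now apply the induction hypothesis to $L'$ and the $\xi'_j$.
\end{proof}

\subsection{A rigidity property of $SL(2)$-orbits}
An {\it $SL(2)$-orbit} of weight $w$ in $m$ variables consists of a real vector space $\hat H$ with a bilinear form $Q$, commuting $\mathfrak{sl}_2$-triples $(X_b,Y_b,X_b^+)_{1\le b\le m}$ of infinitesimal isometries, and a filtration $\hat F$ of $\hat H_{\CC}$. Here $[Y_b,X_b]=-2X_b$. We require that $X_b$, $Y_b$, $X_b^+$ map $\hat F^p$ into $\hat F^{p-1}$, $\hat F^p$, $\hat F^{p+1}$ respectively, and that $F_\sharp=\exp(i\sum X_b)\hat F$ be a Hodge structure of weight $w$ polarized by $Q$.

For $l\in\ZZ^m$, let $\hat H_l$ be the subspace on which $Y_1+\dots+Y_b=l_b$ for all $b$. Put $\hat W_l=\bigoplus_{l'\le l}\hat H_{l'}$, for the product order. The degree of $X_b$ is $-2\epsilon_b$, where $\epsilon_b=(0,\dots,0,1,\dots,1)$ has $b-1$ zeros. We write $\one=(1,\dots,1)$.

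Given real numbers $d_1>\dots>d_m>0$, we put $Y=\frac12\sum d_bY_b$ and call its eigenvalues {\it levels}. Thus $X_b$ lowers the level by $d_b$. The zero vector has every level.

\begin{lem}\label{rigid}
Let $w<0$ and $r\in\RR$. Let $X'_b$ be commuting extensions of the $X_b$ to $\hat H\oplus\RR e$ such that $\beta_b=X'_be$ lies in $\hat H$ and has level $r-d_b$. If $w=-1$, assume also that $\beta_b\in\hat W_{\one-2\epsilon_b}$. Let $v\in\hat H_{\CC}$ have level $r$, and let $g\in\hat H$ be a real vector whose components have levels $\le r$. Put $X'=\sum X'_b$, and suppose that
\begin{align}\label{limeq}
X'_b(e+v)\in\hat F^{-1}\text{ for all }b,\qquad \exp(-iX')(e+g)\in e+v+\hat F^0 .
\end{align}
Then $g$ has level $r$, and $X'_b(e+g)=0$ for all $b$.
\end{lem}
\begin{proof}
First suppose that $w\le-2$, or $m=0$, or $2r\le d_m$. Let $Z$ be the operator which equals $Y-r$ on $\hat H$ and kills $e$. Then $[Z,X'_b]=-d_bX'_b$, and $Z$ maps $e+v+\hat F^0$ into $\hat F^0$. Define real vectors
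$$A=(Y-r)g,\qquad B=\sum_b d_bX'_b(e+g).$$
Apply $Z$ and the $X'_b$ to the second relation in (\ref{limeq}). Since $Z\exp(-iX')=\exp(-iX')(Z+i\sum d_bX'_b)$, we get $A+iB\in F^0_\sharp$ and $B\in F^{-1}_\sharp$. Therefore
$$A+iB\in F_\sharp^0\cap\overline{F_\sharp^{-1}}.$$
If $w\le-2$, this space is zero. If $w=-1$, it is the Hodge component of type $(0,-1)$, so $A+iB=0$ as soon as $Q(A+iB,A-iB)=-2iQ(A,B)$ vanishes. For $m=0$ we have $B=0$. For $2r\le d_m$, the levels in $A$ are $<r$ and those in $B$ are $\le r-d_m\le-r$, so again $Q(A,B)=0$.

Thus $A=B=0$, and $g$ has level $r$. The summands of $B$ then have the distinct levels $r-d_b$, so each of them vanishes.

It remains to treat the case $w=-1$, $m\ge1$, $2r>d_m$. We use induction on $m$. The class of $\beta_m$ in $\hat H/X_m\hat H$ is killed by $X_b$ for $b<m$, because $X_b\beta_m=X_m\beta_b$. Consider a nonzero homogeneous component of this class, with $Y_b$-eigenvalues $\kappa_b$. Then $\kappa_b\le0$ for $b<m$, and $\kappa_1+\dots+\kappa_m\le-1$ by hypothesis. So its level is
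$$\tfrac12\sum d_b\kappa_b\le\tfrac12d_m\sum\kappa_b\le-\tfrac12d_m<r-d_m,$$
a contradiction. Hence $\beta_m=X_mu$ for some real $u\in\hat W_{\one}$ of level $r$.

Replacing $(e,v,g)$ by $(e-u,v+u,g+u)$, we may assume $\beta_m=0$. Then $X_m\beta_b=0$ for all $b$, and $X_mv\in\hat F^{-1}$. The operator $X_m^+X_m$ is semisimple with kernel $\Ker X_m$. It preserves $\hat F^0$ and the levels, and it sends $v$ into $\hat F^0$. So, after changing $v$ by an element of $\hat F^0$ of level $r$, we also have $X_mv=0$.

The isotypic components of $\hat H$ under the $m$-th triple are $SL(2)$-orbits, and our hypotheses are linear in $(\beta_b,v,g)$. We may therefore assume that $\hat H$ is isotypic. Then $\Ker X_m$ is the eigenspace of $Y_m$ for its least eigenvalue $-\kappa$.

The first $m-1$ triples and the filtration $\exp(iX_m)\hat F$ form an $SL(2)$-orbit of weight $-1$. The hypotheses of the lemma hold for it, with $Y-\frac12d_mY_m$ and $r+\frac12d_m\kappa$ in place of $Y$ and $r$. By induction, $X'_b(e+g)=0$ for $b<m$, and
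$$(Y-r)g=\tfrac12d_m(Y_m+\kappa)g.$$
On each homogeneous component of $g$, the operator on the left is $\le0$ and the one on the right is $\ge0$. So both sides vanish. Hence $g$ has level $r$ and $X'_m(e+g)=X_mg=0$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
\subsubsection*{Step 1: reduction to general position}
By Lemma \ref{perron}, we may write $z(k)=i\sum\eta_\mu(k)\theta_\mu+c(k)$ with $c(k)\to c\in\CC^n$. Pull everything back by the map $(t,u)\mapsto s$ given by
$$s_j=\exp(2\pi i(c_j+u_j))\prod_\mu t_\mu^{\theta_{\mu j}}\quad(j\le n),\qquad s_j=u_j\quad(j>n).$$
The new monodromy logarithms are the $N'(\theta_\mu)$, and the new filtration is $\exp(N(c+u))F(s)$. The hypotheses remain true for the lift $\exp(N'(c))f$, along the lifted sequence with $t_\mu=\exp(-2\pi\eta_\mu)$.

Suppose that $h_k=h$ is constant and killed by all $N'(\theta_\mu)$. Then $\exp(-N'(z(k)))h$ tends to $\exp(-N'(c))h$, and (\ref{hyp}) gives (\ref{arc}) with $a=\sum\theta_\mu$. So it suffices to prove the following.
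\begin{itemize}
\item[$(*)$] If the $y_j=\operatorname{Im}z_j$ are in general position, then, along a subsequence, $h_k$ is constant and killed by all $N'_j$.
\end{itemize}
We use $I_b$, $\tau_b$ and $\lambda_j$ as in the definition of general position.

\subsubsection*{Step 2: rescaling}
Let $W^b$ be the monodromy filtration, centered at $0$, of the sum of the $N_j$ with $j\in I_1\cup\dots\cup I_b$. Put
$$W_l=\bigcap_bW^b_{l_b},\qquad \hat H_l=W_l\Big/\sum_{l'<l}W_{l'},\qquad \hat H=\bigoplus_l\hat H_l.$$
Let $\hat F$ be the filtration induced by $F$ on $\hat H_{\CC}$. For $j\in I_b$ we have $N_jW_l\subset W_{l-2\epsilon_b}$, so $N_j$ induces a rational operator $\hat N_j$ of degree $-2\epsilon_b$. Put $X_b=\sum_{j\in I_b}\lambda_j\hat N_j$. We use three standard facts.
\begin{enumerate}
\item The $W^b$ have a common splitting \cite{CKS}. We fix a rational one, viewed as an isomorphism $\sigma:H_{\QQ}\to\hat H_{\QQ}$. The $W^b$ consist of sub-MHS of the limit MHS, so they are compatible with its Deligne decomposition. Hence there is also a complex splitting $\sigma_F$ with $\sigma_FF=\hat F$.
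\item The graded space $\hat H_{\RR}$, with the induced form, the $X_b$ and $\hat F$, is an $SL(2)$-orbit. This is \cite[Theorem 4.20]{CKS}, applied to the $m$ operators $\sum_{j\in I_b}\lambda_jN_j$. The filtration in that theorem differs from $F$ by an automorphism which preserves all $W^b$ and is trivial on $\Gr^{W^m}$, so it induces the same $\hat F$.
\item We have $F(s)=\exp(\Gamma(s))F$, where $\Gamma$ is holomorphic, $\Gamma(0)=0$, and $\Gamma(s)$ commutes with $N_j$ when $s_j=0$ \cite[\S 2]{CK}.
\end{enumerate}
Let $D=D_k$ act on $\hat H_l$ by the scalar $\tau^{[l]}=\prod_b(\tau_b/\tau_{b+1})^{l_b/2}$. Note that $\tau^{[2\epsilon_b]}=\tau_b$. With $P=D\sigma$, we claim that
\begin{align}\label{scale}
P\tau_bN_jP^{-1}\to\hat N_j\ \ (j\in I_b),\qquad D\sigma_FP^{-1}\to1,\qquad P\Gamma(s(k))P^{-1}\to0 .
\end{align}
The first two limits hold because $\tau^{[l]}\to0$ for $l<0$. For the third, let $\Gamma_b$ be obtained from $\Gamma_0=\Gamma$ by setting $s_j=0$ for $j\in I_1\cup\dots\cup I_b$. The difference $\Gamma_{b-1}-\Gamma_b$ is exponentially small in $\tau_b$. By (3) it preserves $W^1,\dots,W^{b-1}$, so conjugation by $P$ enlarges it by at most a power of $\tau_b$. Finally, $\Gamma_m$ tends to $0$ and preserves every $W^b$. This proves (\ref{scale}).

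\subsubsection*{Step 3: good lifts}
If $w=-1$, call a rational lift $e$ {\it good} if $N'_je\in W_{\one-2\epsilon_b}$ for all $b$ and all $j\in I_b$. If $w\le-2$, call every rational lift good.

Good lifts exist for $w=-1$. Indeed, let $M^b$ be the weight filtration of the limit MHS of $\cH'$ at a point $s$ with $I(s)=I_1\cup\dots\cup I_b$. The subspaces $M^1_0,\dots,M^{b-1}_0$ are sub-MHS of this MHS \cite{K}. By strictness and induction on $b$, the intersection $M^1_0\cap\dots\cap M^b_0$ maps onto $\QQ$. Now $M^b_q\cap H=W^b_{q+1}$. Moreover, for $j\in I_b$, the operator $N'_j$ preserves $M^1,\dots,M^m$ and lowers $M^b,\dots,M^m$ by $2$. So any rational lift in $\bigcap_bM^b_0$ is good.

For a good lift $e$, put $g_k=h_k-e$ and
$$\rho_k(e)=|Pg_k|+\sum_b\sum_{j\in I_b}\tau_b\,|PN'_je| ,$$
using a fixed norm on $\hat H_{\CC}$. If $\rho_k(e)=0$ for infinitely many $k$, then $(*)$ holds. Otherwise we shall prove the following.
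\begin{itemize}
\item[$(**)$] Along a subsequence, $\rho_k(e)/\tau^{[l]}$ has a finite nonzero limit for some $l$ with $\hat H_l\ne0$, and there is a good lift $e'$ with $\rho_k(e')=o(\rho_k(e))$.
\end{itemize}
When $(**)$ is iterated, no $l$ can occur twice. So the iteration stops after finitely many steps, and $(*)$ follows.

\subsubsection*{Step 4: passage to the limit}
Write $\rho=\rho_k(e)>0$. Let $R:H'_{\CC}\to\hat H_{\CC}\oplus\CC e$ be the map which equals $\rho^{-1}P$ on $H_{\CC}$ and fixes $e$. We may assume that
$$Rg_k\to\hat g,\qquad R\tau_bN'_jR^{-1}\to\hat N'_j\ \ (j\in I_b),\qquad\tau^{[l]}/\rho\to\chi_l\in[0,\infty]\ \ (l\in\ZZ^m).$$
The $\hat N'_j$ are commuting real extensions of the $\hat N_j$, and
\begin{align}\label{norm}
|\hat g|+\sum_j|\hat N'_je|=1 .
\end{align}

Only finitely many $l$ matter, namely those for which $\hat H_l$ or some $\hat H_{l-2\epsilon_b}$ is nonzero. The number $\log(\tau^{[l]}/\rho)$ is a linear form in the vector $(\log\tau_1,\dots,\log\tau_m,\log\rho)$. Change this vector by a bounded amount so that the forms with $0<\chi_l<\infty$ vanish on it, and let $(d_1,\dots,d_m,r)$ be its value for one large $k$. Then $d_1>\dots>d_m>0$. Moreover, the level attached to the degree $l$ is $<r$, $=r$ or $>r$ according as $\chi_l$ is zero, finite and nonzero, or infinite.

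The vectors $\sigma g_k$ lie in a fixed lattice of $\hat H_{\QQ}$, and $Rg_k$ is bounded. So $(\sigma g_k)_l$ is eventually zero if $\chi_l=\infty$. If $0<\chi_l<\infty$, we may assume that it is a constant rational vector $q_l$. Similarly, $(\sigma N'_je)_{l-2\epsilon_b}=0$ if $j\in I_b$ and $\chi_l=\infty$. It follows that $\hat g$ has levels $\le r$ and that $\hat N'_je$ has level $r-d_b$. For $0<\chi_l<\infty$ we have
\begin{align}\label{rational}
\hat g_l=\chi_lq_l,\qquad(\hat N'_je)_{l-2\epsilon_b}=\chi_l\,(\sigma N'_je)_{l-2\epsilon_b}.
\end{align}

Put $X'_b=\sum_{j\in I_b}\lambda_j\hat N'_j$ and $X'=\sum X'_b$. Since the real parts of $z(k)$ are bounded, $RN'(z(k))R^{-1}\to iX'$. So the vectors $u_k=\exp(-N'(z(k)))h_k-e$ satisfy
$$Ru_k\to\hat u:=\exp(-iX')(e+\hat g)-e .$$
Let $v=f-e$. By (\ref{hyp}), $\exp(-\Gamma(s(k)))u_k\in v+o(1)+F^0$. Apply $\rho^{-1}D\sigma_F$ and use (\ref{scale}). As $\hat F^0$ is graded, we get in each degree
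\begin{align}\label{degree}
\hat u_l+o(1)\in\frac{\tau^{[l]}}{\rho}\bigl((\sigma_Fv)_l+o(1)\bigr)+\hat F^0 .
\end{align}
If $\chi_l=\infty$, this forces $(\sigma_Fv)_l\in\hat F^0$. Changing $f$ by an element of $F^0$ does not affect the hypotheses, so we may assume that these components vanish. Then $Rv$ converges to a vector $\hat v$ of level $r$, and (\ref{degree}) gives $\hat u\in\hat v+\hat F^0$. Applying $\tau_bR$ to (\ref{trans}) gives $\hat N'_j(e+\hat v)\in\hat F^{-1}$.

\subsubsection*{Step 5: descent}
Since $e$ is good, Lemma \ref{rigid} applies. It shows that $\hat g$ has level $r$ and that
$$\sum_{j\in I_b}\lambda_j\hat N'_j(e+\hat g)=0\qquad\text{for all }b.$$
By (\ref{rational}), the component of degree $l-2\epsilon_b$ of each $\hat N'_j(e+\hat g)$ is $\chi_l$ times a rational vector. The $\lambda_j$ with $j\in I_b$ are linearly independent over $\QQ$, so
\begin{align}\label{killed}
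\hat N'_j(e+\hat g)=0\qquad\text{for all }j.
\end{align}
By (\ref{norm}) and (\ref{killed}), $\hat g\ne0$. This gives the first assertion of $(**)$.

Put $q=\sigma^{-1}\sum_lq_l$ and $e'=e+q$. Then $Rq\to\hat g$. Hence $R(h_k-e')\to0$, and $R\tau_bN'_je'\to0$ by (\ref{killed}). This says that $\rho_k(e')=o(\rho_k(e))$.

It remains to see that $e'$ is good when $w=-1$. Let $l\not\le\one$. Since $e$ is good, (\ref{killed}) gives $X_bq_l=0$ for all $b$. A nonzero homogeneous vector killed by all $X_b$ has degree $\le0$, so $q_l=0$. Thus $q\in W_{\one}$, and $e'$ is good. This proves $(**)$ and the proposition.\qed

\begin{cor}\label{discrete}
The zero section has a neighborhood in $V$ which contains no other point of $\Lambda$. Hence $\Vo\to\BPSi$ is a local homeomorphism in both topologies, and its local inverses differ locally by sections of $\iota_*\cH_{\ZZ}$.
\end{cor}
\begin{proof}
Suppose that nonzero points of $\Lambda$ converge to the zero vector over $0$. Moving them slightly along local sections of $\Lambda$, we may assume that they lie over $S^*$. So they are the classes of $\exp(-N(z(k)))g_k$ with $0\ne g_k\in H_{\ZZ}$.

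Apply Proposition \ref{key} to the trivial extension $H_{\ZZ}\oplus\ZZ e$, with $f=e$ and $h_k=e+g_k$. We obtain a nonzero integral vector in $\Ker N(a)\cap\exp(N(c))F^0$. This is impossible, because $\Ker N(a)$ with the filtration $\exp(N(c))F$ is a MHS of negative weights. The remaining assertions follow, since the quotient map is open.
\end{proof}

\section{An isomorphism}
Give $V$ the log structure pulled back from $S$; it is log smooth. By (\ref{strict}), $\Vo$ is locally the set of points at whose log point the forms
$$\sum_{j\le n}\phi(N_jv)\,d\log s_j$$
vanish, where $\phi$ runs over a frame of $(\cH_e/\cF_e^{-1})^\vee$. So $\Vo_{\str}$ is a log manifold. By Corollary \ref{discrete}, $\BPS_{\str}$ is covered by open subsets of $\Vo_{\str}$, and the transition maps are translations by holomorphic sections with values in $\Vo$. This makes $\BPS_{\str}$ a log manifold whose log structure is pulled back from $S$.

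Let $\cE_{\mathrm{ad}}(T)\subset\cE(T)$ consist of the extensions whose class $\gamma$ is, locally on $T$, the pull-back of the singularity of a locally defined ANF. The proof below uses Carlson's description of extensions, whose logarithmic form is due to \cite{KNU1,KNU2}.

\begin{thm}\label{main}
The log manifold $\BPS_{\str}$ represents $\cE_{\mathrm{ad}}$ on $\cB/S$, compatibly with sums and with $\gamma$. Its open subspaces on which $\gamma=0$, on which $\gamma$ is torsion, and on which $\gamma-\gamma(\nu)$ is torsion are canonically isomorphic to $\KNU_0$, $\KNU_1$ and $\KNU_\nu$.
\end{thm}
\begin{proof}
An extension has no nontrivial automorphism, since $F^0H_s$ contains no nonzero integral vector. So $\cE$ is a sheaf, and we may work locally on $T$.

We begin with $\cE_0$. Take an extension with $\gamma=0$, and choose a splitting $\cH'_{\ZZ}=\cH_{\ZZ}\oplus\ZZ e$ on $T^{\log}$. The associated $\cO_T$-module $\tau_*(\cO_T^{\log}\otimes\cH'_{\ZZ})$ is then $\cH_{e,T}\oplus\cO_Te$, where the subscript $T$ denotes pull-back. Its Hodge filtration is $\cF^p_{e,T}$ for $p>0$, and
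$$\cF^p_{e,T}+\cO_T(e+v)\qquad\text{for }p\le0,$$
for a unique section $v$ of $\cH_{e,T}/\cF^0_{e,T}$. Such a section is the same as an $S$-morphism $T\to V$.

The local monodromy of a split local system is admissible. At a log point $t$ over $s$, transversality says that $N_jv(t)\in F^{-1}(s)$ for $j\in I(s)$. By (\ref{strict}), this means that $v(t)\in\Vo$.

A morphism $T\to V$ with image in $\Vo$ factors uniquely through $\Vo_{\str}$. Indeed, the topology of $T$ is tested by morphisms from analytic spaces, and for those the claim is the definition of the strong topology. Hence $\Vo_{\str}$ represents extensions with a chosen integral splitting. A change of splitting translates $v$ by a section of $\tau_*\cH_{\ZZ}$, which is the pull-back of $\iota_*\cH_{\ZZ}$. By Corollary \ref{discrete}, $\BPSi_{\str}$ represents $\cE_0$. This identification is additive, and it sends an ANF without singularities to the section (\ref{value}).

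Now let $\nu$ be an ANF over $U\subset S$. Baer sums preserve transversality, and admissibility of the local monodromy depends only on $\gamma$. So adding $\nu$ identifies $\cE_0|_U$ with the subfunctor of $\cE|_U$ on which $\gamma=\gamma(\nu)$. These subfunctors are open, because two sections of a sheaf agree on an open set, and they cover $\cE_{\mathrm{ad}}$. Those for $\nu$ and $\nu'$ meet over the set where $\gamma(\nu)=\gamma(\nu')$, and there the transition map is translation by $\nu-\nu'$. This is the gluing which defines $\BPS_{\str}$, so the first assertion follows.

A torsion element of $(R^1\iota_*\cH_{\ZZ})_s$ comes from a germ of $\iota_*(\cH_{\QQ}/\cH_{\ZZ})$, that is, from a torsion ANF. Hence $\cE_0$, $\cE_1$ and $\cE_\nu$ are open subfunctors of $\cE_{\mathrm{ad}}$, represented by the stated subspaces. Theorem \ref{knu} and Yoneda's lemma give the isomorphisms. They respect the log structures, which are pulled back from $S$ on both sides.
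\end{proof}

\begin{thm}\label{topologies}
The following are equivalent:
\begin{enumerate}
\item the strong and ordinary topologies agree on $\BPS$, or equivalently on any one of the subspaces in Theorem \ref{main};
\item $\Vo=V$;
\item condition {\rm (C)} holds.
\end{enumerate}
\end{thm}
\begin{proof}
Each space in (1) is a union of translates of $\BPSi$ over open sets which cover $S$. By Corollary \ref{discrete}, (1) therefore says that the two topologies agree on $\Vo$. This is clear if $\Vo=V$.

Conversely, suppose that $(0,v)\notin\Vo$ in some local coordinates, so that $\delta_j(0,v)>0$ for some $j$. Take $s(k)\in S^*$ with $|s(k)|\le\exp(-k)$. The points $(s(k),v/k)$ tend to $(0,0)$ in the ordinary topology. Each $K_m$ contains only finitely many of them, so they form a strongly closed set by Lemma \ref{strong}. Thus (1) fails.

By (\ref{strict}), condition (2) says that $N_jH_{\CC}\subset F^{-1}(s)$ whenever $s_j=0$. By continuity it is enough to test this at the smooth points of $E$. There the image of $N$ is a sub-MHS, and it lies in $F^{-1}$ if and only if all its Hodge types $(p,q)$ have $p,q\ge-1$. If $N^l\ne0=N^{l+1}$ with $l\ge1$, this image contains the nonzero pure structure $N^lH$ of weight $w-l$. So the condition forces $w=-1$, $l=1$ and type $(-1,-1)$. The converse is clear.
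\end{proof}

\section{A criterion for separation}
We call two points {\it inseparable} if they have no disjoint neighborhoods. Such points lie over the same point of $S$.

\begin{thm}\label{sep}
For $x,y\in\BPS_s$, the following are equivalent:
\begin{enumerate}
\item $x$ and $y$ are inseparable in the strong topology;
\item $x$ and $y$ are inseparable in the ordinary topology;
\item $\alpha^*x=\alpha^*y$ for some arc $\alpha$ at $s$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $s=0$, and write $x=\nu_1+[v_1]$ and $y=\nu_2+[v_2]$ with $v_1,v_2\in H_0$. Let $H'_{\ZZ}$, $N'_j$ and $f(s)$ belong to $\nu=\nu_1-\nu_2$. The lift attached to $x-y$ is $f=f(0)+v_1-v_2$. Clearly (1) implies (2).

Assume (2). The ordinary topology is first countable and $J$ is dense in it. So some sequence in $J$ converges to both $x$ and $y$. Lifting it in the two charts, we find $s(k)\to0$ in $S^*$ and $v(k)\to v_1-v_2$ in $H_{\CC}$ such that $\nu(s(k))+[v(k)]=0$. Choose $z(k)$ with bounded real parts. By (\ref{value}), there are integral lifts $h_k$ with
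$$f(s(k))+v(k)-\exp(-N'(z(k)))h_k\in F^0(s(k)).$$
Proposition \ref{key} gives $h$, $a$ and $c$ satisfying (\ref{arc}). Then (3) holds for the arc given by $s_j=\exp(2\pi ic_j)t^{a_j}$ for $j\le n$ and $s_j=0$ for $j>n$.

Assume (3), and take $h$ as in (\ref{arc}). Since $N'(a)h=0$, the function
$$\varepsilon(t)=f(\alpha(t))+v_1-v_2-\exp\bigl(-N'(z(\alpha(t)))\bigr)h$$
is holomorphic at $t=0$, and $\varepsilon(0)\in F^0$. The maps $t\mapsto(\alpha(t),v_1)$ and $t\mapsto(\alpha(t),v_2+\varepsilon(t))$ define holomorphic maps to $V$ with values in $\Vo$. So $\nu_1+[v_1]$ and $\nu_2+[v_2+\varepsilon(t)]$ are continuous maps $\Delta\to\BPS_{\str}$ over $\alpha$. They agree for $t\ne0$ by (\ref{value}), and their values at $0$ are $x$ and $y$. This gives (1).
\end{proof}

\begin{cor}\label{haus}
The following hold in both topologies.
\begin{enumerate}
\item Two distinct points whose singularities differ by torsion can be separated.
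\item If $E$ is smooth, then $\BPS$ is Hausdorff, for every $w<0$.
\item Suppose that $w=-1$ and that $\Ker\sum_{j\in I(s)}N_j=H_s$ for all $s$, as is the case for abelian varieties. Then $\BPS$ is Hausdorff if and only if all singularities are torsion, that is, if and only if $\BPS_{\str}=\KNU_1$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $x\in\BPS_0$ have torsion singularity, and suppose that (\ref{arc}) holds. We must show that $x=0$. There is a rational lift $e$ killed by all $N'_j$, and $f-e\in H_0+F^0$ by (\ref{strict}). The rational vector $h-e$ therefore lies in $\Ker N(a)$ and in $H_0+\exp(N(c))F^0$. The quotient $\Ker N(a)/H_0$, with the filtration induced by $\exp(N(c))F$, is a MHS of negative weights. So $h-e\in H_0$. Thus $h$ is invariant and lies in $f+F^0$, which means that $x=0$.

(2) For $n\le1$, condition (\ref{arc}) itself says that $x=0$.

(3) One direction is (1). For the other, let $x\in\BPS_0$ have a non-torsion singularity, and let $\alpha$ be an arc with $a=(1,\dots,1)$. Singularities over a disk are torsion in weight $-1$. So $\alpha^*(qx)$ lies in the identity component for some integer $q>0$. By the hypothesis on the kernel, it equals $\alpha^*y$ for some $y\in\BPSi_0$. The points $qx$ and $y$ are distinct and inseparable.
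\end{proof}

\begin{exm}\label{ex}
We construct a variation of weight $-1$ on $(\Delta^*)^2$ which has a non-torsion singularity, and for which $\BPS$ is nevertheless Hausdorff.

Let $A=\ZZ u_0\oplus\ZZ u_1$ be the nilpotent orbit of the Tate curve: $Nu_0=u_1$, and $u_0$, $u_1$ have types $(0,0)$, $(-1,-1)$. Put $N_1=N_2=N$ on $A$. Let $P$ be the first cohomology of an elliptic curve. On $B=A\otimes A\otimes P$, let $N_1$ and $N_2$ act by $N$ on the first and the second factor respectively. Put $H=A\oplus B$ and $H'=H\oplus\ZZ e$, with $N'_1e=u_1$ and $N'_2e=0$. Let $F_{\mathrm{spl}}$ be the direct sum filtration, in which $e$ has type $(0,0)$.

Choose $\xi\in P_{\CC}$ outside $P_{\QQ}+F^1P_{\CC}$. Define $\phi:A_{\CC}\to B_{\CC}$ by
$$\phi(u_0)=(u_0\otimes u_1+u_1\otimes u_0)\otimes\xi,\qquad\phi(u_1)=u_1\otimes u_1\otimes\xi,$$
and let $\phi^*:B_{\CC}\to A_{\CC}$ be its adjoint. Then $\Xi=\phi-\phi^*$ is an infinitesimal isometry of $H_{\CC}$. Extend it by $\Xi e=u_0\otimes u_1\otimes\xi$.

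The operator $\Xi$ commutes with $N'_1$ and $N'_2$, and it lowers weights by one. So $F=\exp(\Xi)F_{\mathrm{spl}}$ satisfies transversality and has the same polarized graded pieces as $F_{\mathrm{spl}}$. It therefore defines a nilpotent orbit $\cH$ on $H$ \cite[(4.66)]{CKS} and a normal function given by $H'$. This normal function is admissible, because $a_1N'_1+a_2N'_2$ kills $e-\frac{a_1}{a_1+a_2}u_0$. Since $N_1=N_2$ on $A$, no rational lift is killed by both $N'_j$. So the singularity at $0$ is not torsion.

The part of weight $\le-2$ of the limit MHS of $\cH$ is $U=\QQ u_1\oplus(u_1\otimes u_1\otimes P_{\QQ})$. It is killed by $N_1$ and $N_2$, and
$$F^{-1}U_{\CC}=\CC(u_1+u_1\otimes u_1\otimes\xi)\oplus(u_1\otimes u_1\otimes F^1P_{\CC}).$$
By the choice of $\xi$, this space contains no nonzero rational vector.

Now let $x\in\BPS_0$ be any point satisfying (\ref{arc}), where $N'_j$ now refers to an ANF representing $x$. Since $N'(a)h=0$, the vector $h$ has weight $\le0$ in the limit, so $N'_jh\in U$. By (\ref{arc}) and (\ref{trans}), $N'_jh=\exp(-N(c))N'_jh\in F^{-1}$. Hence $N'_jh=0$ for both $j$, and $x=0$. By Theorem \ref{sep} at the origin and Corollary \ref{haus}(2) elsewhere, $\BPS$ is Hausdorff.

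For $\xi=0$ the local system is the same, but $A$ is a direct summand of the variation. Then $\BPS$ is not Hausdorff, by Corollary \ref{haus}(3) applied to $A$. So the Hausdorff property is not determined by the monodromy.
\end{exm}

\section{A direct limit}
Let $w=-1$. We work on a polydisk as in \S\ref{local}. The cover $S_m$ has coordinates $t_j$, with $s_j=t_j^m$ for $j\le n$ and $s_j=t_j$ for $j>n$. Let $F_0\cM_m$ and $\Vt_m$ be the objects of \S\ref{schdef} for the pull-back of $\cH$ to $S_m$. Since the monodromy is unipotent, the spaces $V$, $\Vo$ and $\Lambda$ for $S_m$ are the pull-backs of those for $S$. Restriction of linear forms to $\cF^0_e$ gives a holomorphic map $\pi_m:\Vt_m\to V$.

Fix a frame of $\cH_e$ on $S$ adapted to $\cF_e$, and an integer $p\ge1$ with $\cF_e^{p+1}=0$. By (\ref{F0M}) and the Leibniz rule, $F_0\cM_m$ is generated by the finitely many sections
\begin{align}\label{gens}
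\partial_t^\kappa\varphi,\qquad\varphi\text{ a member of the frame lying in }\cF_e^{|\kappa|},\quad|\kappa|\le p,
\end{align}
where derivatives are taken with the connection. We need only multi-indices $\kappa$ supported in $\{1,\dots,n\}$, because the other derivations map $\cF_e^k$ into $\cF_e^{k-1}$. For the same reason, near a point over $s$ we need only those supported in $I(s)$. Evaluation on the generators embeds $\Vt_m$ as a closed subspace of a trivial vector bundle on $S_m$.

Let $m'=qm$, and let $t'_j$ be the coordinates of $S_{m'}$. For $j\le n$ and $k\ge1$, the chain rule gives
\begin{align}\label{chain}
\partial_{t'_j}^{\,k}=\sum_{k/q\le l\le k}c_{k,l}\,(t'_j)^{ql-k}\,\partial_{t_j}^{\,l}
\end{align}
with constants $c_{k,l}$. As $S_{m'}\to S_m$ is flat, it follows that $F_0\cM_{m'}$ is a subsheaf of the pull-back of $F_0\cM_m$. This yields the pull-back map $S_{m'}\times_{S_m}\Vt_m\to\Vt_{m'}$ of \cite{Sch}, and hence a continuous map $\Vt_m/\mu_m^n\to\Vt_{m'}/\mu_{m'}^n$ over $V$. These maps respect $\Lambda$. They define our direct system, which is ordered by divisibility.

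\begin{thm}\label{limit}
The map $\pi_1$ induces a surjective morphism $\Sch\to\KNU_0$ in $\cB$, which is an isomorphism if and only if {\rm (C)} holds. The maps $\pi_m$ induce a homeomorphism
$$\varinjlim_m\ \Sch(S_m)/\mu_m^n\ \longrightarrow\ \KNU_0 .$$
\end{thm}
\begin{proof}
By Theorem \ref{main}, $\KNU_0=\Vo_{\str}/\Lambda$.

{\it Step 1: the image of $\pi_m$ is $\Vo$.} It suffices to treat $m=1$. Let $\varphi$ be a section of $\cF^1_e$, and let $j\in I(s)$. The section $s_j\partial_{s_j}\varphi$ of $\cF^0_e$ has the value $(2\pi i)^{-1}N_j\varphi(s)$ at $s$. It lies in $s_jF_0\cM$, so every point of $\Vt$ over $s$ kills it. Hence any $(s,v)$ in the image satisfies $Q(N_jv,F^1(s))=0$. This means that $N_jv\in F^{-1}(s)$, so $(s,v)\in\Vo$. Conversely, the class of $h\in H_s$ is the image of $Q(h,\cdot)$.

By the definition of the strong topology, $\pi_m$ is a morphism to $\Vo_{\str}$. This gives the surjective morphism $\Sch\to\KNU_0$, which does not depend on the coordinates.

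If (C) holds, then $N_jH_{\CC}\subset F^{-1}(s)$ on $s_j=0$, and so $N_jF^1(s)=0$ there by duality. Thus $\partial_{s_j}$ maps $\cF_e^k$ into $\cH_e\cap\iota_*\cF^{k-1}=\cF_e^{k-1}$ for $k\ge1$. Hence $F_0\cM=\cF^0_e$ and $\Vt=V=\Vo$. If (C) fails, then $\dim\Vo_s<\dim V_s\le\dim\Vt_s$ for some $s$, and the morphism is not injective.

{\it Step 2: the map $\varinjlim\Vt_m/\mu_m^n\to\Vo$ is bijective.} Take two points of $\Vt_m$ with the same image $(s,v)$. After applying an element of $\mu_m^n$, they lie over the same point of $S_m$, and they agree on $\cF_e^0$. Let $m'=qm$ with $q>p$. For $1\le k\le p$, all coefficients in (\ref{chain}) vanish at $t'_j=0$. So the images of both points in $\Vt_{m'}$ kill every generator (\ref{gens}) with $\kappa\ne0$ supported in $I(s)$. These images therefore coincide.

{\it Step 3: bounded lifts.} Fix $m$ and put $m'=(m+1)p$. We claim that each compact subset of $K_m$ is contained in the image of a compact subset of $\Vt_{m'}$.

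First let $(s,v)$ vary in a compact subset of $K_{m+1}$, with $s\in S^*$. Its lift over a point $t\in S_{m'}$ is $Q(v,\cdot)$, and we must bound its values on the generators (\ref{gens}). This is clear for $\kappa=0$. Otherwise choose $j$ in the support of $\kappa$ with $|t_j|$ minimal, so that $|t^\kappa|\ge|t_j|^p$.

The operator $t^\kappa\partial_t^\kappa$ is a polynomial of degree $|\kappa|$ in the logarithmic derivations of $S$, and it is divisible by $s_j\partial_{s_j}$. So $t^\kappa\partial_t^\kappa\varphi=s_j\partial_{s_j}\varphi'$ for a section $\varphi'$ of $\cF_e^1$ on $S$. Since $Q(F^{-1}(s),F^1(s))=0$, we obtain from (\ref{Km})
\begin{align*}
|t^\kappa|\,|Q(v,\partial_t^\kappa\varphi)|&\le|Q(N_jv,\varphi')|+O(|s_j|)=O(\delta_j+|s_j|)\\
&=O(|s_j|^{1/(m+1)})=O(|t_j|^p).
\end{align*}
This is the required bound.

The claim will follow by taking limits, once we know that every $(s,v)\in K_m$ is a limit of points of $K_{m+1}$ over $S^*$. Represent $v$ by a vector $h\in H_s$, and consider the section of $V$ given by the constant vector $h$. For $j\in I(s)$, the function $\delta_j$ vanishes on this section over $s_j=0$, so it is $O(|s_j|)$. For $j\notin I(s)$, the inequality defining $K_{m+1}$ is strict at $(s,v)$. Hence the section lies in $K_{m+1}$ near $s$, and the claim is proved.

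{\it Step 4: the topology.} The bijection of Step 2 is continuous for the strong topology, by Step 1. Conversely, let $Z\subset\Vo$ have a closed inverse image in every $\Vt_m$. Take a convergent sequence in $Z\cap K_m$. By Step 3, a subsequence lifts to a convergent sequence in some $\Vt_{m'}$. So its limit lies in $Z$. Thus $Z\cap K_m$ is closed for all $m$, and $Z$ is strongly closed by Lemma \ref{strong}.

We have shown that $\varinjlim\Vt_m/\mu_m^n$ is homeomorphic to $\Vo_{\str}$. Direct limits commute with quotients, so dividing by $\Lambda$ completes the proof.
\end{proof}

\begin{thebibliography}{KNU4}
\bibitem[BP]{BP} P.~Brosnan and G.~Pearlstein, {\it On the algebraicity of the zero locus of an admissible normal function}, Compos. Math. 149 (2013), 1913--1962.
\bibitem[BPS]{BPS} P.~Brosnan, G.~Pearlstein and M.~Saito, {\it A generalization of the N\'eron models of Green, Griffiths and Kerr}, arXiv:0809.5185.
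\bibitem[Ca]{Ca} J.~Carlson, {\it Extensions of mixed Hodge structures}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 107--127.
\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, {\it On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995), 483--506.
\bibitem[CK]{CK} E.~Cattani and A.~Kaplan, {\it Degenerating variations of Hodge structure}, Ast\'erisque 179--180 (1989), 67--96.
\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, {\it Degeneration of Hodge structures}, Ann. of Math. 123 (1986), 457--535.
\bibitem[Cl]{Cl} H.~Clemens, {\it The N\'eron model for families of intermediate Jacobians acquiring ``algebraic'' singularities}, Publ. Math. IH\'ES 58 (1983), 5--18.
\bibitem[GGK]{GGK} M.~Green, P.~Griffiths and M.~Kerr, {\it N\'eron models and limits of Abel--Jacobi mappings}, Compos. Math. 146 (2010), 288--366.
\bibitem[H]{H} T.~Hayama, {\it N\'eron models of Green--Griffiths--Kerr and log N\'eron models}, Publ. RIMS 47 (2011), 803--824.
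\bibitem[K]{K} M.~Kashiwara, {\it A study of variation of mixed Hodge structure}, Publ. RIMS 22 (1986), 991--1024.
\bibitem[KNU1]{KNU1} K.~Kato, C.~Nakayama and S.~Usui, {\it Log intermediate Jacobians}, Proc. Japan Acad. Ser. A 86 (2010), 73--78.
\bibitem[KNU2]{KNU2} K.~Kato, C.~Nakayama and S.~Usui, {\it N\'eron models in log mixed Hodge theory by weak fans}, Proc. Japan Acad. Ser. A 86 (2010), 143--148.
\bibitem[KNU3]{KNU3} K.~Kato, C.~Nakayama and S.~Usui, {\it Classifying spaces of degenerating mixed Hodge structures, III: Spaces of nilpotent orbits}, J. Algebraic Geom. 22 (2013), 671--772; arXiv:1011.4353.
\bibitem[KNU4]{KNU4} K.~Kato, C.~Nakayama and S.~Usui, {\it N\'eron models for admissible normal functions}, Proc. Japan Acad. Ser. A 90 (2014), 6--10.
\bibitem[KU]{KU} K.~Kato and S.~Usui, {\it Classifying spaces of degenerating polarized Hodge structures}, Ann. of Math. Stud. 169, Princeton Univ. Press, 2009.
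\bibitem[N]{N} C.~Nakayama, {\it Log N\'eron models over surfaces}, J. Math. Sci. Univ. Tokyo 19 (2012), 613--659.
\bibitem[Sa1]{Sa1} M.~Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.
\bibitem[Sa2]{Sa2} M.~Saito, {\it Hausdorff property of the N\'eron models of Green, Griffiths and Kerr}, arXiv:0803.2771.
\bibitem[Sa3]{Sa3} M.~Saito, {\it Generalization of N\'eron models of Green, Griffiths and Kerr}, arXiv:0911.3829.
\bibitem[SS]{SS} M.~Saito and C.~Schnell, {\it A variant of N\'eron models over curves}, arXiv:0909.4276.
\bibitem[Sch]{Sch} C.~Schnell, {\it Complex analytic N\'eron models for arbitrary families of intermediate Jacobians}, Invent. Math. 188 (2012), 1--81; arXiv:0910.0662.
\end{thebibliography}

\end{document}
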